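\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FQ}{F^*_\Q}
\newcommand{\OQ}{\OO^*_\Q}
\newcommand{\cM}{\mathcal{M}_{(n)}}
\newcommand{\ctM}{\widetilde{\mathcal{M}}_{(n)}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hr}{H_{\mathrm{rig}}}
\newcommand{\hms}{\widetilde{H}_{\mathrm{ms}}}
\newcommand{\Lmod}{L_{\mathrm{mod},n}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Cone}{Cone}

\numberwithin{equation}{section}
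\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short computation of the syntomic regulator]
{A short computation of the syntomic regulator on polylogarithmic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besser and de Jeu mapped the cohomology of the polylogarithmic complex of a
discrete valuation ring to its $K$--theory, and proved that the syntomic
regulator of the resulting elements is a $p$--adic polylogarithm. We give a
shorter proof of their theorem, under the same hypotheses. The regulator is
found by integrating Laurent series term by term, using a lift of Frobenius
that fixes two prescribed points. The $K$--theory of the ring is reached from
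that of its field of fractions by an explicit projector. The results for number
fields and for cyclotomic elements are included.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a complete, discretely valued subfield $K$ of $\C_p$, with
valuation ring $R$. Up to isomorphism, these are all the complete discretely
valued fields of characteristic zero whose residue field is algebraic over
$\F_p$. For $n\ge2$ the syntomic regulator of \cite{Bes00} is a map
\begin{equation}\label{reg}
\reg: K_{2n-1}^{(n)}(R)\to H^1_{\mathrm{syn}}(\Spec R,n)\cong K ,
\end{equation}
normalized as in \eqref{normal} below. Besser and de Jeu \cite{BdJ03} evaluated
it on explicit elements. Our purpose is to give a short proof of their result.

The elements come from complexes introduced by de Jeu \cite{dJ95}. For a ring
$A$, let $A^\flat$ be the set of \emph{special units}, those $x$ for which
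$x(1-x)$ is invertible. For a field $F$ of characteristic zero, $\ctM(F)$ is a
complex
\[
\tM_n\to\tM_{n-1}\otimes\FQ\to\dots\to
\tM_2\otimes{\textstyle\bigwedge^{n-2}}\FQ\to{\textstyle\bigwedge^n}\FQ
\]
in degrees $1,\dots,n$. The $\Q$--vector space $\tM_k$ is spanned by symbols
$[x]_k$ with $x\in F^\flat$. The differential sends $[x]_k\otimes v$ to
$[x]_{k-1}\otimes x\wedge v$ if $k>2$, and to $(1-x)\wedge x\wedge v$ if $k=2$.
In each of the three cases listed in Theorem~\ref{main}, de Jeu's construction
gives maps, natural in $F$ once a sign has been chosen,
\begin{equation}\label{djmap}
H^r(\ctM(F))\to K_{2n-r}^{(n)}(F).
\end{equation}
If $\OO$ is a discrete valuation ring with field of fractions $F$, we let
$\ctM(\OO)$ be the subcomplex spanned by the
$[x]_k\otimes v_1\wedge\dots\wedge v_{n-k}$ and the $v_1\wedge\dots\wedge v_n$
with $x\in\OO^\flat$ and $v_i\in\OO^*$.

The answer involves Coleman's polylogarithms $\Li_k$, taken for a fixed branch
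of the logarithm. Put
\[
L_k(z)=\sum_{j=0}^{k-1}\frac{(-1)^j}{j!}\Li_{k-j}(z)\log^j z,
\qquad
\Lmod(z)=\sum_{k=1}^n a_kL_k(z)\log^{n-k}z ,
\]
where the $a_k$ are any constants with $a_n=1$ and $\sum_k(-1)^ka_k/k!=0$.

The following two statements are Theorems~1.6, 1.10 and~1.12 of \cite{BdJ03}.

\begin{thm}\label{main}
Let $\OO$ be a discrete valuation ring with field of fractions $F$ of
characteristic zero and residue field $\kappa$, and let $n\ge2$. Suppose that
\begin{itemize}
\item[(a)] the Beilinson--Soul\'e conjecture holds for $\kappa$ and for fields
of characteristic zero, or
\item[(b)] $F$ is a number field, or
\item[(c)] $n=2$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item The map \eqref{djmap} fits into a commutative square
\[
\xymatrix{
H^r(\ctM(\OO))\ar[r]\ar[d]& K^{(n)}_{2n-r}(\OO)\ar[d]\\
H^r(\ctM(F))\ar[r]& K^{(n)}_{2n-r}(F).}
\]
\item For every embedding $\sigma:F\to K$ with $\sigma(\OO)\subset R$, the
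composition
\[
\reg_\sigma:H^1(\ctM(\OO))\to K^{(n)}_{2n-1}(\OO)
\xrightarrow{\sigma}K^{(n)}_{2n-1}(R)\xrightarrow{\reg}K
\]
sends $\sum c_i[x_i]_n$ to $\pm(n-1)!\sum c_i\Lmod(\sigma x_i)$. The sign
depends only on $n$ and on the sign chosen in \eqref{djmap}.
\end{enumerate}
\end{thm}

\begin{thm}\label{cyclo}
Let $F$ be a number field, with $\OO$ and $\sigma$ as above. For every root of
unity $\zeta$ in $F$, the composition
\[
H^1(\ctM(F))\to K^{(n)}_{2n-1}(F)\cong K^{(n)}_{2n-1}(\OO)
\xrightarrow{\sigma}K^{(n)}_{2n-1}(R)\xrightarrow{\reg}K
\]
sends $[\zeta]_n$ to $\pm(n-1)!\,\Lmod(\sigma\zeta)$.
\end{thm}

\begin{remark}
Versions of Theorem~\ref{cyclo} were obtained earlier by Gros \cite{Gro94}, for
$\zeta$ of order prime to $p$, and by Somekawa \cite{Som99}. Bannai
\cite{Ban00} interpreted such formulas by means of the syntomic polylogarithm
sheaf. Conjecture~1.14 of \cite{BdJ03} predicts the same formula for arguments
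that are not special units. We do not address it.
\end{remark}

We keep the overall plan of \cite{BdJ03}. The regulator is extended to
individual symbols by a Frobenius invariant functional, the symbols are studied
in their universal family, and a distribution relation removes the constant of
integration. Lemma~\ref{koszul} and the deductions in Section~\ref{sec:end}
also follow that paper. The simplification comes from four changes.

\begin{itemize}
\item To compare $[z_1]_n$ and $[z_2]_n$ we take $z_1$ and $z_2$ in
\emph{different} residue discs, and lift Frobenius so that both are fixed.
Restriction to these two fibres is then substitution
(Section~\ref{sec:symbols}). This replaces the study of pullbacks by means of
tubes, and the explicit primitives and two--variable iterated integrals, in
\cite[\S\S4, 7]{BdJ03}.
\item In a suitable coordinate the universal family is a torus, so the
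functional is computed by integrating monomials (Section~\ref{sec:int}). We use
forms that vanish on the faces, so no boundary terms occur. This replaces the
repeated Coleman integration on a multi--relative complex in
\cite[\S5]{BdJ03}.
\item The functional kills products because they are pulled back from a space
whose cohomology has no Frobenius invariants (Section~\ref{sec:syn}). Hence only
the naturality of the relative regulator is needed, and not the relative cup
products developed in the appendix of \cite{BdJ03}.
\item De Jeu's complexes are not constructed again over $\OO$. A projector
lifts cocycles over $F$ and visibly preserves integrality
(Section~\ref{sec:K}).
\end{itemize}

No result of \cite{BdJ03} is used. Besides standard facts on $K$--theory and
rigid cohomology, we rely on the three theories that enter the statement: those
of Coleman, of de Jeu over fields, and of Besser. What we need from them is
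stated in Sections~\ref{sec:prelim}, \ref{sec:K} and~\ref{sec:syn}.

\smallskip
\noindent\textbf{Notation:} We write $A_\Q$ for $A\otimes_\Z\Q$. Throughout,
$m=n-1$.

\section{Preliminaries on Coleman functions}\label{sec:prelim}

Let $S$ be the coordinate on $\PP^1\setminus\{0,1,\infty\}$. A function of $S$
is overconvergent if it is rigid analytic on
\[
V_\lambda=\{\lambda\le|S|\le\lambda^{-1},\ |S-1|\ge\lambda\}
\]
for some $\lambda<1$. We use three properties of Coleman functions on these
domains; see \cite{Col82}, \cite[\S2]{CdS88} or \cite{Bes02}.
\begin{itemize}
\item They form a ring containing the overconvergent functions, $\log S$ and
all $\Li_k(S)$.
\item This ring is stable under pullback by any overconvergent lift of
Frobenius.
\item A Coleman function with zero differential is constant, and not merely
locally constant.
\end{itemize}

We have $\Li_1(S)=-\log(1-S)$ and $\dd\Li_k=\Li_{k-1}\dlog S$. The derivative
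of the sum defining $L_n$ therefore telescopes, and
\begin{equation}\label{Lambda}
\Lambda:=(-1)^n\,m!\,L_n
\qquad\text{satisfies}\qquad
\dd\Lambda=\log^mS\,\dlog(1-S).
\end{equation}
By \cite[Proposition~6.4]{Col82}, $\Li_k(z)+(-1)^k\Li_k(1/z)=-\log^k(z)/k!$.
Hence $L_k(z)+(-1)^kL_k(1/z)=(-1)^k\log^k(z)/k!$, and the condition on the
$a_k$ gives
\begin{equation}\label{inversion}
\Lmod(z)+(-1)^n\Lmod(1/z)=0 .
\end{equation}
Finally, there are the distribution relations
\begin{equation}\label{distribution}
\Li_n(z^N)=N^{n-1}\sum_{\alpha^N=1}\Li_n(\alpha z),
\qquad
[z^N]_n=N^{n-1}\sum_{\alpha^N=1}[\alpha z]_n .
\end{equation}
The first is \cite[Proposition~6.1]{Col82}. The second is
\cite[Proposition~6.1]{dJ95}. It holds in the group $M_n(F)$ recalled below,
and so in its quotient $\tM_n(F)$, when $F$ contains the $N$--th roots of unity.
We need both only for roots of unity $z$, where $\Li_n=L_n=\Lmod$. They remain
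valid at $z=1$, with de Jeu's symbol $[1]_n$ and with Coleman's limiting value
$\Li_n(1)$, which is also the meaning of $\Lmod(1)$.

\section{The $K$--theory of the valuation ring}\label{sec:K}

In this section $\OO$, $F$, $\kappa$ and $n$ are as in Theorem~\ref{main}. If
$\OO^\flat$ is empty then $\kappa=\F_2$. In that case the right vertical map in
part (1) is bijective by localization, and part (2) is vacuous. So we assume
that $\OO^\flat$ is not empty. Any $v\in\OO^*$ that is not special reduces to
$1$, so that
\begin{equation}\label{generate}
wv^j\in\OO^\flat\qquad(w\in\OO^\flat,\ v\in\OO^*\setminus\OO^\flat,\ j\in\Z).
\end{equation}
In particular $\OO^\flat$ generates $\OO^*$.

Write $H^i(Y,j)=K^{(j)}_{2j-i}(Y)$, and similarly for $K$--theory with supports
or relative to several subschemes. For regular schemes we use homotopy
invariance, products and localization sequences. In the latter, a regular
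subscheme of codimension $c$ shifts $(i,j)$ to $(i-2c,j-c)$. See \cite{Sou85},
\cite{GS99}, \cite[\S2]{dJ95} or \cite[Chapter~14]{CD19}.

Let $X=\PP^1\setminus\{t=1\}$. For a regular ring $A$ and a finite set
$U\subset A^\flat$, let $X_{A,U}$ be the complement in $X_A$ of the sections
$t=u$ with $u\in U$. On a product $Y$ of such curves over $A$, the symbol
$\square$ denotes relativity with respect to all the divisors
$\{t_i=0,\infty\}$. As $X$ is an affine line, the connecting map from the face
$t=0$ is an isomorphism
\begin{equation}\label{suspension}
H^{i-1}(Y;\square,j)\cong H^i(Y\times X;\square,j).
\end{equation}
Thus $K^{(n)}_{2n-r}(A)\cong H^{r+m}(X_A^m;\square,n)$.

The first lemma is a variant of \cite[Lemma~3.4]{dJ95}. Its hypothesis on $A$ is
the Beilinson--Soul\'e conjecture in weights below $n$. This is known in weight
one, for number fields and for finite fields, so it holds for $F$ and $\kappa$
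in all of the cases (a), (b) and (c).

\begin{lemma}\label{vanishing}
Suppose that $H^i(A,j)=0$ for $i\le0<j<n$. Let
$Y=X_{A,U_1}\times_A\dots\times_AX_{A,U_k}$, where each $U_a$ consists of
disjoint sections. Then $H^i(Y;\square,j)=0$ if $i\le k\le j<n$ and $i<j$.
\end{lemma}

\begin{proof}
If all $U_a$ are empty, the group is $H^{i-k}(A,j)=0$. Otherwise put back one
of the removed sections. The localization sequence places our group between the
corresponding group of the larger scheme and one with $(i,k,j)$ replaced by
$(i-1,k-1,j-1)$. Both vanish by induction on $\sum|U_a|$.
\end{proof}

Let $Z^s\subset X_A^m$ be the closed set where at least $s$ coordinates lie
outside $X_{A,U}$. This filtration gives a spectral sequence
\[
E_1^{s,b}(A,j)=H^{s+b}_{Z^s\setminus Z^{s+1}}(X_A^m\setminus Z^{s+1};\square,j)
\ \Longrightarrow\ H^{s+b}(X_A^m;\square,j).
\]
If $A$ is a field, $Z^s\setminus Z^{s+1}$ is a disjoint union of
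\emph{components}. On each of them $s$ coordinates are fixed at elements of $U$
and the others are free, and each contributes
$H^{b-s}(X^{m-s}_{A,U};\square,j-s)$ to $E_1^{s,b}$. For any $A$, let $C(A)$ be
the complex
\[
C^{s+1}(A)=\varinjlim_U E_1^{s,n}(A,n),
\qquad\text{so that}\qquad
C^1(A)=\varinjlim_UH^n(X^m_{A,U};\square,n).
\]

\begin{prop}\label{edge}
The map $C(\OO)\to C(F)$ is injective. For $A=\OO$ and $A=F$ there are
compatible edge maps $H^r(C(A))\to K^{(n)}_{2n-r}(A)$. For $r=1$, a cocycle is
the restriction of its image in $H^n(X_A^m;\square,n)$.
\end{prop}

\begin{proof}
For $U\subset\OO^\flat$, localization along the special fibre gives exact
sequences
\[
E_1^{s,b-2}(\kappa,m)\to E_1^{s,b}(\OO,n)\to E_1^{s,b}(F,n),
\]
where over $\kappa$ we use the reduction of $U$. By Lemma~\ref{vanishing} the
first term vanishes for $b\le n$, and the last one for $b<n$ and $s\ge1$. So for
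both $\OO$ and $F$ the rows $b<n$ vanish outside the column $s=0$, which gives
the edge maps. Moreover, the row $b=n$ for $\OO$ injects into that for $F$.

It remains to see that the latter injects when $U$ is enlarged inside
$F^\flat$. Remove one point from one factor at a time. On a component with
$k\le m$ free coordinates, the kernel on $H^{k+1}(-;\square,k+1)$ comes from
$H^{k-1}(Y;\square,k)$ for some $Y$ with $k-1$ factors. This vanishes by the
same lemma.
\end{proof}

We next recall the symbols. Put $G_A=A[S,S^{-1},(1-S)^{-1}]$, and let $Y_A^k$ be
the $k$--fold product of $X_{G_A,\{S\}}$ over $G_A$. The coordinates
\begin{equation}\label{y}
y_i=\frac{t_i-S}{t_i-1}
\end{equation}
identify $Y_A^k$ with $\Gm^k$ over $G_A$. The faces $t_i=\infty$ and $t_i=0$
become $y_i=1$ and $y_i=S$. (This is the geometric model of the logarithm sheaf
used by Beilinson and Deligne; see \cite{HW98}.) In \cite[\S3.2]{dJ95} de Jeu
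constructs elements
\[
[S]_k\in H^k(Y_\Q^{k-1};\square,k),\qquad [S]_1=1-S,
\]
alternating in the $t_i$, such that $[S]_k$ has residue $(-1)^i[S]_{k-1}$ along
$t_i=S$. The symbol $[x]_k$ is the pullback of $[S]_k$ under $S\mapsto x$.

\begin{lemma}\label{integral}
The element $[S]_{k+1}$ lifts to $H^{k+1}(Y_\Z^k;\square,k+1)$.
\end{lemma}

\begin{proof}
We may take $k\ge1$. The obstruction lies in the sum over all primes $\ell$ of
the groups $T_k=H^k(Y^k_{\F_\ell};\square,k)$. An element of $T_1$ is a rational
multiple of a unit $c(S)y^a$ that equals $1$ at $y=1$ and at $y=S$, so $T_1=0$.
By \eqref{suspension}, the kernel of the residue $T_k\to T_{k-1}$ along $t_k=S$
comes from $H^{k-1}(Y^{k-1}_{\F_\ell};\square,k)$. This is zero by
Lemma~\ref{vanishing}, which applies in all weights because $K_i(G_{\F_\ell})$
is torsion for $i\ge2$. Hence all $T_k$ vanish.
\end{proof}

We fix such lifts. They define $[x]_k$ over $A$ for every $x\in A^\flat$.

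For $A=\OO$ or $F$, let $I(A)$ be the kernel of $\Q[A^\flat]\to A^*_\Q$. An
element $f=\sum n_u(u)$ of $I(A)$ defines, for $U$ large enough, a class
\[
f(t)=\prod_u\Bigl(\frac{t-u}{t-1}\Bigr)^{n_u}\in H^1(X_{A,U};\square,1).
\]
On a component whose fixed coordinates lie in $A^\flat$, consider the products
\begin{equation}\label{symbol}
f_1(t_{i_1})\cup\dots\cup f_a(t_{i_a})\cup\xi\qquad(a\ge0,\ f_j\in I(A)).
\end{equation}
Here $t_{i_1},\dots,t_{i_a}$ are distinct free coordinates. The factor $\xi$ is
a symbol $[x]_k$ with $x\in A^\flat$ in the remaining free coordinates, or an
element of $A^*_\Q$ if none remain. These products span a subcomplex $\Symb(A)$
of $C(F)$. We call \eqref{symbol} \emph{decomposable} if $a\ge1$. Note that
\begin{equation}\label{inclusion}
\Symb(\OO)\subset C(\OO).
\end{equation}
Indeed, for $A=\OO$ the product is defined on a copy of $X^{m-s}_{\OO,U}$ that
is closed in $X_\OO^m\setminus Z^{s+1}$, lies in $Z^s$ and is transversal to the
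faces, and we apply its Gysin map.

The complexes over $F$ are obtained in \cite[\S3]{dJ95} in two steps.

\emph{First step.} The decomposable elements of $\Symb(F)$ and their
differentials span an acyclic subcomplex $\cJ$. Let $\cM(F)$ be the part of
$\Symb(F)/\cJ$ that is alternating under permutations of the coordinates. It
has the form
\[
M_n\to M_{n-1}\otimes\FQ\to\dots\to M_1\otimes{\textstyle\bigwedge^m}\FQ,
\qquad \dd([x]_k\otimes v)=[x]_{k-1}\otimes x\wedge v ,
\]
where $M_k=M_k(F)$ is spanned by the classes of the $[x]_k$, and $M_1=\FQ$. For
$u_i\in F^\flat$, the element $\xi\otimes u_1\wedge\dots\wedge u_s$ is a
rational multiple of the alternation of $\xi$, placed on the component whose
last $s$ coordinates are $u_1,\dots,u_s$.

\emph{Second step.} For $k\ge2$ let $N_k\subset M_k$ be spanned by the elements
$\langle x\rangle_k=[x]_k+(-1)^k[1/x]_k$. Iterating the differential gives a map
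\[
\delta:M_k\to(\FQ)^{\otimes k},\qquad
[x]_k\mapsto(1-x)\otimes x^{\otimes(k-1)},\qquad
\langle x\rangle_k\mapsto x^{\otimes k}.
\]
It is injective on $N_k$ for $2\le k\le n$. This is
\cite[Proposition~3.20]{dJ95} in case (a), and \cite[Proposition~5.1]{dJ95} in
case (b). For $k=2$ the proof of the former uses the conjecture only in weight
one, which covers case (c). The complex $\ctM(F)$ is the quotient of $\cM(F)$
with $\tM_k=M_k/N_k$ and last term $\bigwedge^n\FQ$, and the quotient map is a
quasi--isomorphism.

The map \eqref{djmap} is obtained by lifting a class to $\cM(F)$, then to
$\Symb(F)$, and applying the edge map. We have to show that both liftings can be
done integrally. Let $M_k(\OO)\subset M_k$ be spanned by the $[x]_k$ with
$x\in\OO^\flat$, so that $M_1(\OO)=\OQ$. Let $\cM(\OO)\subset\cM(F)$ be the
subcomplex with terms $M_k(\OO)\otimes\bigwedge^{n-k}\OQ$.

\begin{lemma}\label{koszul}
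For $2\le k\le n$, the space $N_k\cap M_k(\OO)$ is spanned by the
$\langle x\rangle_k$ with $x\in\OO^\flat$. The surjection
$\cM(\OO)\to\ctM(\OO)$ is a quasi--isomorphism.
\end{lemma}

\begin{proof}
Put $V=\OQ$. The map $\delta$ embeds $N_k\cap M_k(\OO)$ in the space $\Sym^kV$
of symmetric tensors, which is spanned by the $v^{\otimes k}$ with $v\in\OO^*$.
Special units suffice for this, because in \eqref{generate} the tensor
$v^{\otimes k}$ is the leading coefficient of the polynomial
$j\mapsto(wv^j)^{\otimes k}$. This proves the first claim. It also identifies
the kernel of the surjection with
\[
\Sym^nV\to\Sym^{n-1}V\otimes V\to\dots\to
\ker\bigl(V\otimes{\textstyle\bigwedge^m}V\to{\textstyle\bigwedge^n}V\bigr),
\]
which is exact because the Koszul complex is.
\end{proof}

The next proposition is an explicit form of the acyclicity of $\cJ$.

\begin{prop}\label{projector}
There is a map of complexes $\tau:\Symb(F)\to\Symb(F)$ that vanishes on $\cJ$,
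is the identity modulo $\cJ$, and preserves $\Symb(\OO)$. For $x\in\OO^\flat$,
the difference $\tau[x]_n-[x]_n$ is a linear combination of decomposable
products \eqref{symbol} with $A=\OO$.
\end{prop}

\begin{proof}
As $I(\OO)=I(F)\cap\Q[\OO^\flat]$, there is a linear retraction
$\rho:\Q[F^\flat]\to I(F)$ that maps $\Q[\OO^\flat]$ to $I(\OO)$. Write
$\dd=\sum_i\dd_i$, where $\dd_i$ takes the residues in $t_i$ and is zero on
components where $t_i$ is fixed. If $\beta$ lies on a component with $t_i=u$,
put
\[
h_i\beta=\rho(u)(t_i)\cup\beta,
\]
on the component where $t_i$ has been made free. If $t_i$ is already free, put
$h_i\beta=0$. Both $\dd_i$ and $h_i$ preserve $\Symb(\OO)$.

For $\beta$ not involving $t_i$, the residue of $f(t_i)\cup\beta$ along $t_i=u$
is $n_u\beta$. Since the classes $f(t_i)$ have degree one, $\dd_i$ and $h_i$
anticommute with $\dd_j$ and $h_j$ for $j\ne i$. Therefore the maps
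\[
e_i=\dd h_i+h_i\dd=\dd_ih_i+h_i\dd_i
\]
commute with $\dd$ and with each other. Their images lie in $\cJ$, and
\[
e_i\bigl(f(t_i)\cup\beta\bigr)=\rho(f)(t_i)\cup\beta=f(t_i)\cup\beta .
\]
So $\tau=\prod_{i=1}^m(1-e_i)$ kills all decomposable elements, hence also
their differentials, and it is the identity modulo $\cJ$. The last assertion
holds because $e_i=h_i\dd_i$ in degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Since $\OO^\flat$ generates $\OO^*$, every element of $\cM(\OO)$ has a
representative in $\Symb(\OO)$. By Proposition~\ref{projector} and
\eqref{inclusion}, $\tau$ induces a map of complexes $\cM(\OO)\to C(\OO)$. We
take the composition
\[
H^r(\ctM(\OO))\xleftarrow{\ \sim\ }H^r(\cM(\OO))\xrightarrow{\ \tau\ }
H^r(C(\OO))\to K^{(n)}_{2n-r}(\OO).
\]
It is compatible with \eqref{djmap} because $\tau$ is a section of
$\Symb(F)\to\Symb(F)/\cJ$.
\end{proof}

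In the situation of part (2), $\kappa$ is algebraic over $\F_p$. Then
$K^{(n)}_{2n-1}(\OO)\cong K^{(n)}_{2n-1}(F)$, so $\reg_\sigma$ is determined by
\eqref{djmap} and does not depend on our choices.

\section{Syntomic regulators and Frobenius invariants}\label{sec:syn}

We use the modified syntomic cohomology $\hms$ of \cite[\S\S8--10]{Bes00}, in
the style of Gros. It receives a natural map from $H_{\mathrm{syn}}$, which is
an isomorphism for the group in \eqref{reg}. We need the following facts from
\cite{Bes00}.

\begin{enumerate}
\item[(S1)] For a smooth separated $R$--scheme $Y$ of finite type,
$\hms^*(Y,n)$ is the cohomology of a functorial complex satisfying Zariski
descent. It is the direct limit of
\[
\Cone\bigl(1-\varphi^*/q^n:\
F^n\mathbb{R}\Gamma_{\mathrm{rig}}\to\mathbb{R}\Gamma_{\mathrm{rig}}\bigr)[-1]
\]
over the $q$--power Frobenius endomorphisms $\varphi$ of the special fibre.
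These are linear over the residue field, and rigid cohomology has coefficients
in $K$. If $Y$ is affine and $\phi$ is an overconvergent lift of $\varphi$, the
map in the cone is represented by
$1-\phi^*/q^n:\Omega^{\ge n}(Y)\to\Omega^\bullet(Y)$, where $\Omega^\bullet$
denotes overconvergent forms (see also \cite[Proposition~1.10]{Ber97a}). This
description is natural for morphisms that commute with the lifts.
\item[(S2)] The regulator $H^i(Y,n)\to\hms^i(Y,n)$ is the Chern character
obtained from universal Chern classes on $BGL$ \cite[Theorem~7.5]{Bes00}. For
affine $Y$ and units $f_j$, the component in $\Omega^n(Y)$ of the regulator of
$f_1\cup\dots\cup f_n$ is $\pm\dlog f_1\wedge\dots\wedge\dlog f_n$, with a
universal sign. This follows from \cite[Proposition~10.3]{Bes00} and
multiplicativity.
\item[(S3)] The map \eqref{reg} commutes with finite extensions of $K$
\cite[Proposition~8.8]{Bes00}.
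\end{enumerate}

Universal classes define a morphism, in the homotopy category of simplicial
sheaves, from the $K$--theory space to the Eilenberg--MacLane object of the
complex in (S1); see \cite{Gil81} and \cite[\S6.1]{GS99}. Relative groups on
both sides are the homotopy groups of iterated homotopy fibres. So the regulator
extends to relative groups, where it commutes with pullbacks and, up to sign,
with connecting maps.

We apply this to products $Y=Y_1\times_A\dots\times_AY_k$, with $A=R$ or $G_R$.
Each $Y_i$ is the complement of finitely many sections in an affine line, and
carries one marked section or two disjoint ones. The \emph{faces} are the
divisors on which one coordinate is marked, and $\square$ denotes relativity
with respect to them. Let $\Omega^\bullet(Y;\square)\subset\Omega^\bullet(Y)$
consist of the forms whose pullback to every face is zero.

This subcomplex, with its truncation $\Omega^{\ge n}$, computes the relative
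groups. Indeed, forms on the faces in the $i$--th direction extend to $Y$: pull
them back along the projection that forgets $Y_i$, and interpolate linearly in
the coordinate of $Y_i$ if there are two. The extension preserves the degree,
and vanishing on the faces in any other direction. So each successive
restriction map is surjective, and its homotopy fibre is its kernel.
Consequently, if $\phi$ preserves the faces, then after replacing $\phi$ by an
iterate we can represent any given class in $\hms^n(Y;\square,n)$ by a pair
\begin{equation}\label{pair}
(\omega,\varepsilon)\in\Omega^n(Y;\square)\oplus\Omega^{m}(Y;\square),
\qquad \dd\varepsilon=(1-\phi^*/q^n)\,\omega .
\end{equation}
The form $\omega$ depends only on the image of the class in $\hms^n(Y,n)$,
because $\Omega^{\ge n}$ is zero in degree $n-1$.

Now let $A=R$ and $k\le m$, and take $q$ so that the removed and the marked
points reduce to $\F_q$--rational ones. The relative rigid cohomology of $Y_i$
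is concentrated in degree one. It maps onto $\hr^1(Y_i)$, which is spanned by
logarithmic differentials of units, and on which $\varphi^*=q$. The kernel is
zero if there is one marked section. If there are two, it is a line on which
$\varphi^*=1$. For $X_{R,U}$ this line is spanned by the class $\eta$ of
$\dd\bigl(1/(1-t)\bigr)$, as $1/(1-t)$ equals $1$ at $t=0$ and $0$ at
$t=\infty$. The K\"unneth formula \cite{Ber97b} and the five lemma give
\begin{equation}\label{kunneth}
\hr^*(Y;\square)=\hr^k(Y;\square)=\bigotimes_{i=1}^k\hr^1(Y_i;\square).
\end{equation}
The eigenvalues of $\varphi^*$ here are among $1,q,\dots,q^k$. Since
$\Omega^{\ge n}(Y)=0$, we get a natural isomorphism
\begin{equation}\label{normal}
\hms^{k+1}(Y;\square,n)\cong\hr^k(Y;\square),\qquad
(0,\varepsilon)\mapsto(1-\varphi^*/q^n)^{-1}[\varepsilon].
\end{equation}
For $Y=\Spec R$ this is the identification used in \eqref{reg}.

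For $Y=X^m_{R,U}$ the eigenvalue $1$ in \eqref{kunneth} has algebraic
multiplicity one. Hence there is a unique functional
\[
\Pi:\hr^m(X^m_{R,U};\square)\to K\qquad\text{with}\qquad
\Pi\circ\varphi^*=\Pi,\quad\Pi(\eta^{\otimes m})=1 .
\]
By uniqueness it is compatible with iterating $\varphi$ and with enlarging $U$.
Composing the regulator with \eqref{normal} and $\Pi$, we obtain
\[
\cR:C^1(R)=\varinjlim_UH^n(X^m_{R,U};\square,n)\to K .
\]

\begin{prop}\label{functional}
\begin{enumerate}
\item The composition of
$K^{(n)}_{2n-1}(R)\cong H^n(X_R^m;\square,n)\to C^1(R)$ with $\cR$ is
$\pm\reg$.
\item If $f$ is a unit on $X_{R,U}$ with $f(0)=f(\infty)=1$, and
$\beta\in H^m(X^{m-1}_{R,U};\square,m)$ is a class in the coordinates other
than $t_i$, then $\cR(f(t_i)\cup\beta)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The isomorphism in (1) is a composition of $m$ connecting maps. Up to sign they
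commute with the regulator and with \eqref{normal}, and in rigid cohomology they
carry $1$ to $\pm\eta^{\otimes m}$.

For (2), let $Y'$ be obtained from $X^m_{R,U}$ by replacing the $i$--th factor
with $\Gm$, with coordinate $y$ and the single marked section $y=1$. Then $f$
defines a morphism $g:X^m_{R,U}\to Y'$ that respects the faces, and
$f(t_i)\cup\beta=g^*(y\cup\beta)$. The functional $\Pi\circ g^*$ on
$\hr^m(Y';\square)$ is Frobenius invariant. It is zero, because by
\eqref{kunneth} the eigenvalue $1$ does not occur in that space. The claim
follows by naturality of the regulator.
\end{proof}

\begin{corollary}\label{extension}
In the situation of Theorem~\ref{main}(2), the linear map
\[
\cR\circ\sigma\circ\tau:M_n(\OO)\to C^1(\OO)\to C^1(R)\to K
\]
sends $[x]_n$ to $\cR([\sigma x]_n)$. Its restriction to
$H^1(\cM(\OO))\cong H^1(\ctM(\OO))$ is $\pm\reg_\sigma$.
\end{corollary}

\begin{proof}
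A nonzero multiple of any $f\in I(\OO)$ is a unit with $f(0)=f(\infty)=1$. So
the first claim follows from Propositions~\ref{projector}
and~\ref{functional}(2). The second follows from Propositions~\ref{edge}
and~\ref{functional}(1).
\end{proof}

\section{Integration along the fibres}\label{sec:int}

Let $Y=Y_R^m$, with the coordinates $S,y_1,\dots,y_m$ of \eqref{y}. We
integrate from $1$ to $S$ in each $y_i$. An overconvergent function on $Y$ is a
Laurent series $g=\sum_{\nu\in\Z^m}g_\nu(S)\,y^\nu$, and we put
\[
\int g=\sum_\nu g_\nu(S)\prod_{i=1}^m\iota_{\nu_i}(S),
\qquad
\iota_0=\log S,\quad \iota_k=\frac{S^k-1}{k}\quad(k\ne0).
\]
On some $V_\lambda$ the norms of the $g_\nu$ decay exponentially in $\nu$, while
for $k\ge1$ the norm of $\iota_{\pm k}$ is at most $k\lambda^{-k}$. So the sum
converges for $\lambda$ close to $1$. It is a polynomial in $\log S$ with
overconvergent coefficients, and hence a Coleman function.

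Write $D_i=y_i\,\partial/\partial y_i$ and $D_S=S\,\partial/\partial S$, and let
$\int^{(i)}$ be the same operation in the variables other than $y_i$. The
identities $k\iota_k=S^k-1$ and $D_S\iota_k=S^k$ give
\begin{align}
\int D_ig&=\int^{(i)}\bigl(g|_{y_i=S}-g|_{y_i=1}\bigr),\label{ftc}\\
D_S\int g&=\int D_Sg+\sum_i\int^{(i)}g|_{y_i=S}.\label{leibniz}
\end{align}
Let $\mu=\dlog y_1\wedge\dots\wedge\dlog y_m$, and let $\mu_i$ be $\mu$ with
$\dlog y_i$ replaced by $\dlog S$. We integrate forms of degree $m$ and $m+1$ by
the rules
\[
\int\Bigl(g\mu+\sum_ig_i\mu_i\Bigr)=\int g,
\qquad
\int(g\dlog S\wedge\mu)=\Bigl(\int g\Bigr)\dlog S .
\]

We shall use lifts of Frobenius of the form
\begin{equation}\label{lift}
\phi(S,t_1,\dots,t_m)=(P(S),t_1^q,\dots,t_m^q),
\end{equation}
where $P\in R[S]$ is monic of degree $q$ and reduces to $S^q$. These are
endomorphisms of $(\PP^1_R)^{m+1}$ that preserve the faces, and their iterates
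have the same form.

\begin{lemma}\label{stokes}
Let $\phi$ be as in \eqref{lift}, let $\varepsilon\in\Omega^m(Y;\square)$, and
put $\omega_n=\dlog(1-S)\wedge\mu$.
\begin{enumerate}
\item $\dd\int\varepsilon=\int\dd\varepsilon$.
\item $\int\omega_n=\dd\Lambda$ and $\int\phi^*\omega_n=\dd(\Lambda\circ P)$.
\item If $z\in R^\flat$ and $P(z)=z$, then
$(\int\varepsilon)(z)=\Pi[\varepsilon|_{S=z}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\varepsilon=g\mu+\sum g_i\mu_i$, so that
$\dd\varepsilon=(D_Sg-\sum D_ig_i)\dlog S\wedge\mu$. Vanishing on the faces
means that $g_i=0$ on $y_i=1$ and $g_i=-g$ on $y_i=S$. By \eqref{ftc} we get
$-\int D_ig_i=\int^{(i)}g|_{y_i=S}$, and the claim becomes \eqref{leibniz}.

(2) The first formula is \eqref{Lambda}. For the second, write
$\phi^*y_i=y_i^q\,w(S,y_i)$. The function $w$ reduces to $1$, so $\log w$ is
overconvergent. As $\phi$ preserves the faces, $w(S,1)=1$ and
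$w(S,S)=P(S)/S^q$. In one variable, \eqref{ftc} now gives
\begin{equation}\label{logP}
\int(q+D\log w)=q\log S+\log w(S,S)=\log P(S).
\end{equation}
We have
$\phi^*\omega_n=\prod_i\bigl(q+D_i\log w(S,y_i)\bigr)\dlog(1-P)\wedge\mu$. The
variables are separated, so its integral is
$\log^m(P)\dlog(1-P)=\dd(\Lambda\circ P)$.

(3) Setting $S=z$ in the definition of $\int$ gives a functional on the
$m$--forms of the fibre $X^m_{R,\{z\}}$. By \eqref{ftc} it kills the
differentials of forms that vanish on the faces, so it is defined on
$\hr^m(X^m_{R,\{z\}};\square)$. Under \eqref{kunneth} it is the $m$--th tensor
power of the functional for one variable, and the same is true of $\Pi$. We may
therefore assume that there is only one variable. Every $1$--form is then
$\dd h+c\dlog y$, with $h$ overconvergent and $c\in K$, and its integral is
$h(z)-h(1)+c\log z$. This equals $1$ for $\eta$. It is unchanged by $\phi^*$,
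because $\phi$ fixes the points $y=1$ and $y=z$, and because of \eqref{logP}.
These two properties characterize $\Pi$.
\end{proof}

\section{The regulator of a symbol}\label{sec:symbols}

About the universal symbol we only need to know its image when the relativity is
forgotten.

\begin{lemma}\label{absolute}
The image of $[S]_n$ in $H^n(Y_\Z^m,n)$ is
$\pm(1-S)\cup y_1\cup\dots\cup y_m$.
\end{lemma}

\begin{proof}
As $Y_\Z^m$ is a split torus over $G_\Z$, the group is the direct sum, over the
subsets $T$ of $\{1,\dots,m\}$, of $H^{n-|T|}(G_\Z,n-|T|)$ multiplied by the
product of the $y_i$ with $i\in T$. For $j\ge2$ we have
\[
H^j(G_\Z,j)=H^j(\Z,j)\oplus H^{j-1}(\Z,j-1)^2=0,
\]
because $K^{(i)}_i(\Z)=0$ for $i\ge1$. So the image is
$c\cup y_1\cup\dots\cup y_m$ for some $c\in(G_\Z^*)_\Q$. Taking the residues
along all the $t_i=S$ shows that $c=\pm[S]_1$.
\end{proof}

\begin{prop}\label{value}
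Suppose that $K$ contains a root of unity $\zeta$ whose order is an odd prime
different from $p$. Then $\cR([z]_n)=\pm\Lambda(z)$ for all $z\in R^\flat$, with
a sign that depends only on $n$.
\end{prop}

\begin{proof}
By Lemma~\ref{absolute} and (S2) there is a universal sign $\epsilon_n$ such
that the first component \eqref{pair} of $\epsilon_n\reg[S]_n$ on $Y_R^m$ is
$\omega_n$. We must show that $E(z)=\epsilon_n\cR([z]_n)-\Lambda(z)$ is zero.

Let $z_1,z_2\in R^\flat$ have different reductions, and choose $q$ so that both
reductions lie in $\F_q$. Since $z_1-z_2$ is a unit, the equations
$az_j+b=z_j-z_j^q$ for $j=1,2$ have a solution with $a$ and $b$ in the maximal
ideal. Then
\[
P(S)=S^q+aS+b
\]
fixes $z_1$ and $z_2$. Take the corresponding lift \eqref{lift}. After replacing
it by an iterate, we can represent $\epsilon_n\reg[S]_n$ by a pair
$(\omega_n,\varepsilon)$ with $\dd\varepsilon=(1-\phi^*/q^n)\omega_n$. By
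Lemma~\ref{stokes}(1) and (2), the Coleman function
\begin{equation}\label{constant}
\int\varepsilon\;-\;\Lambda\;+\;q^{-n}\Lambda\circ P
\end{equation}
has zero differential. It is therefore constant.

The fibre $S=z_j$ is preserved by $\phi$, so $\epsilon_n\reg[z_j]_n$ is
represented by $(0,\varepsilon|_{S=z_j})$. From \eqref{normal}, the invariance
of $\Pi$ and Lemma~\ref{stokes}(3) we get
\[
(1-q^{-n})\,\epsilon_n\cR([z_j]_n)=\Pi[\varepsilon|_{S=z_j}]
=\Bigl(\int\varepsilon\Bigr)(z_j).
\]
So the value of \eqref{constant} at $z_j$ is $(1-q^{-n})E(z_j)$, and
$E(z_1)=E(z_2)$.

The special units $\zeta$ and $\zeta^2$ have different reductions, and every
$z\in R^\flat$ can be compared in this way with at least one of them. Hence $E$
is a constant $c$. The element $-\zeta$ is a special unit as well. Apply the
linear map of Corollary~\ref{extension}, for the number field $\Q(\zeta)$ and
the ring $\Q(\zeta)\cap R$, to the relation
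\[
[\zeta^2]_n=2^{n-1}\bigl([\zeta]_n+[-\zeta]_n\bigr)
\]
of \eqref{distribution}, and subtract the same relation for $\Lambda$. We find
$c=2^nc$, so $c=0$.
\end{proof}

\section{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By (S3) we may enlarge $K$ so that Proposition~\ref{value} applies. By
Lemma~\ref{koszul}, a cocycle $\sum c_i[x_i]_n$ of $\ctM(\OO)$ becomes a cocycle
of $\cM(\OO)$ after adding a combination of elements $\langle x\rangle_n$ with
$x\in\OO^\flat$. By \eqref{inversion} this does not change the asserted value.
So assume that $\alpha=\sum c_i[x_i]_n$ is a cocycle in $M_n(\OO)$.
Corollary~\ref{extension} and Proposition~\ref{value} give
\[
\reg_\sigma(\alpha)=\pm(n-1)!\sum c_iL_n(\sigma x_i).
\]
Applied in weight $k$ with $2\le k<n$, the same two results show that
$[x]_k\mapsto L_k(\sigma x)$ defines a linear map on $M_k(\OO)$. This also holds
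for $k=1$, where the map is $-\log\circ\,\sigma$. For $1\le k<n$ the iterated
differential $M_n(\OO)\to M_k(\OO)\otimes(\OQ)^{\otimes(n-k)}$ kills $\alpha$,
and therefore
\[
\sum c_iL_k(\sigma x_i)\log^{n-k}(\sigma x_i)=0 .
\]
Thus $L_n$ may be replaced by $\Lmod$ in the formula for $\reg_\sigma(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclo}]
The symbol $[\zeta]_n$ is a cocycle because $\zeta$ is torsion. If $\zeta$ is a
special unit, Theorem~\ref{main} applies. Otherwise its order is $p^s$ for some
$s\ge0$, and we put $N=1+p^{s+1}$. By (S3) and the naturality of \eqref{djmap}
we may adjoin the $N$--th roots of unity to $F$ and to $K$. As $\zeta^N=\zeta$,
the relations \eqref{distribution} give
\[
(1-N^{n-1})[\zeta]_n=N^{n-1}\sum_{\alpha^N=1,\ \alpha\ne1}[\alpha\zeta]_n ,
\]
and the same identity for $\Li_n$. Every $\alpha\zeta$ on the right is a special
unit, since $N$ is prime to $p$. The formula for $[\zeta]_n$ follows from those
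for the $[\alpha\zeta]_n$.
\end{proof}

\end{document}
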